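# A necessary and sufficient condition for entropy conjugacy of Markov multi-maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly and McGoff proved that a Markov multi-map of the interval with coding words and avoiding words is Borel entropy conjugate to its shift of finite type. We replace these hypotheses by a condition that is necessary and sufficient for the itinerary map to be an entropy conjugacy. In the absence of finite invariant families, the condition is necessary for the existence of any entropy conjugacy with that shift. We also give an exact entropy formula for every properly parametrized Markov multi-map. No smoothness is assumed.

## 1. Introduction

### Setting

Let $P\subset[0,1]$ be finite, with $0,1\in P$. The *cells* are the points of $P$ and the components of $[0,1]\setminus P$. A *properly parametrized Markov multi-map* [KM1] has a closed graph $G\subset[0,1]^2$, with domain $[0,1]$, that is a finite disjoint union of pieces of three kinds:

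- the graph of a homeomorphism from an interval cell onto an open interval with endpoints in $P$;
- a segment $\{p\}\times I$, with $p\in P$ and $I$ an interval cell;
- a point of $P\times P$.

Its trajectory space is $X=\{(x_n)_{n\ge0}:(x_n,x_{n+1})\in G\text{ for all }n\}$, with the shift $\sigma$.

Form a directed graph whose vertices are the cells. For each piece and each cell in its range, draw an edge $e$ from the domain $e^-$ of the piece to that cell $e^+$. The corresponding part of the piece is $\{(g_e(y),y):y\in e^+\}$ for a monotone map $g_e:e^+\to e^-$. If both cells are intervals, $g_e$ extends to a continuous injection between their closures. For a path $w=e_0\cdots e_{n-1}$, put $g_w=g_{e_0}\circ\dots\circ g_{e_{n-1}}$.

Let $\Sigma$ be the space of infinite paths. It is a two-block recoding of the shift $\Sigma_M$ of [KM1]. Each $x\in X$ has a unique *itinerary* $\iota(x)=(e_n)\in\Sigma$ with $x_n=g_{e_n}(x_{n+1})$.

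A *component* $C$ is a strongly connected component containing an edge. It has path space $\Sigma_C$ and entropy $h(C)$, and we put $X_C=\iota^{-1}\Sigma_C$. It is a *top* component if $h(C)=h_{\rm top}(\Sigma)$. It is an *interval component* if all its cells are intervals.

Following [Bu, KM1], a *Borel entropy conjugacy* is an equivariant Borel isomorphism between forward-invariant Borel subsets of two systems, each of which carries all ergodic measures with entropy above some number smaller than the topological entropy of its system.

### Previous results

Alvin and Kelly [AK] bounded the entropy of Markov multi-maps by entropies of shifts of finite type. The best result on entropy conjugacy that I know of is due to Kelly and McGoff.

For $a\in\Sigma_C$, let $a|n$ be its first $n$ edges and put $I_a=\bigcap_n g_{a|n}(\overline{a_{n-1}^+})$. A path $u$ is a *coding word* if $I_a$ is a point whenever $u$ occurs infinitely often in $a$. It is an *avoiding word* if $I_a\cap P=\varnothing$ whenever $a$ begins with $u$.

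**Theorem** [KM1]. *If $h_{\rm top}(\Sigma)>0$ and every interval component of positive entropy has a coding word and an avoiding word, then $X$ is Borel entropy conjugate to $\Sigma$.*

The sequel [KM2] treats transitivity, mixing and specification. Related work on random interval maps and skew products [Ka, AM, KV, GH, NRV] describes invariant graphs and stationary or maximal measures under additional hypotheses on the fibre maps.

### New results

Let $C$ be an interval component. In the following definitions, $I$ ranges over its cells and $e$ over its edges.

- A *trap* is a family of nonempty compact intervals $J_I\subset I$, possibly points, with $J_{e^-}\subset g_e(J_{e^+})$.
- A *finite invariant family* is a family of nonempty finite sets $Q_I\subset I$ with $Q_{e^-}=g_e(Q_{e^+})$. Their convex hulls form a trap.
- A *section* is a finite invariant family of single points $q_I$.

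Let $\Omega_n(I)$ be the set of loops $w$ of length $n$ at $I$ for which $g_w$ is increasing. The *boundary entropy* $\beta(C)$ is the supremum of $\frac1n\log^+|W|$ over all $I$, $n\ge1$ and $W\subset\Omega_n(I)$ with the following property: for some endpoint $p$ of $I$ and some sequence $x_k\to p$ in $I$,
$$|g_w(x_k)-p|\le|x_k-p|\qquad\text{for all }w\in W\text{ and all }k.$$

For $x\in I$ and an open interval $U\subset I$, put
$$R_n(x)=\{w\in\Omega_n(I):g_w(x)\ge x\},\qquad L_n(x)=\{w\in\Omega_n(I):g_w(x)\le x\},$$
$$\rho(U)=\min\Big\{\sup_{x\in U,\,n\ge1}\tfrac1n\log^+|R_n(x)|,\ \sup_{x\in U,\,n\ge1}\tfrac1n\log^+|L_n(x)|\Big\}.$$

Consider two mutually exclusive conditions on $C$.

**(E)** $C$ has no trap, and $\beta(C)<h(C)$.

**(S)** $C$ has a section $(q_I)$, and $\rho(U)<h(C)$ for both components $U$ of each $I\setminus\{q_I\}$.

**Theorem A.** *Consider any properly parametrized Markov multi-map with $h_{\rm top}(\Sigma)>0$.*

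1. *The map $\iota$ restricts to a Borel entropy conjugacy between $X$ and $\Sigma$ if and only if every top interval component satisfies (E) or (S).*
2. *Suppose no top interval component has a finite invariant family. Then $X$ and $\Sigma$ are Borel entropy conjugate, by any map, if and only if every top interval component satisfies (E).*

**Theorem B.** *For every properly parametrized Markov multi-map,*
$$h_{\rm top}(X)=\max_C h^*(C).$$
*Here $h^*(C)=h(C)$ if $C$ contains a point cell, and otherwise $h^*(C)=\max_{I\in C}\rho(I)$.*

Section 8 shows that Theorem A strictly contains the Kelly–McGoff theorem, and that the hypothesis in part 2 cannot be dropped. It also extends sufficiency to graphs that cross, and shows that every positive real number occurs as an entropy.

We use standard facts from [LM, W]. In particular, a strongly connected graph has a unique measure of maximal entropy, the *Parry measure*. It is a fully supported Markov measure. If the entropy is positive, forbidding a path strictly lowers it.

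## 2. Reduction to components

A *lift* of an invariant probability $\nu$ on $\Sigma$ is an invariant probability $\mu$ on $X$ with $\iota_*\mu=\nu$. If $\nu$ is ergodic, almost all ergodic components of a lift are lifts. The first lemma is the argument of [AK] and [KM1, Appendix].

**Lemma 1.** *A lift of $\nu$ has entropy $h(\nu)$.*

*Proof.* Partition $[0,1]$ into $k$ intervals. Given $e_0,\dots,e_{n-1}$, each of $x_0,\dots,x_{n-1}$ is a monotone function of $x_n$. So this string has at most $nk$ possible names. The partition of $X$ according to $x_0$ therefore has entropy rate at most $h(\nu)$. Refining the partition gives $h(\mu)\le h(\nu)$. The reverse inequality holds for every factor. ∎

**Lemma 2.** *Let $\nu$ be ergodic on a subshift, and let $W_n$ be sets of words of length $n$. If with positive probability $a|n\in W_n$ for infinitely many $n$, then $h(\nu)\le\limsup\frac1n\log^+|W_n|$.*

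*Proof.* Otherwise, for some $\varepsilon>0$, eventually $|W_n|\le e^{n(h(\nu)-2\varepsilon)}$. The cylinders from $W_n$ of measure at most $e^{-n(h(\nu)-\varepsilon)}$ then have summable total measure. The Borel–Cantelli lemma and the Shannon–McMillan–Breiman theorem give a contradiction. ∎

Call $C$ *faithful* if there are $t\in[0,h(C))$ and a forward-invariant Borel set $Z\subset X_C$ such that:

- $\iota$ is injective on $Z$;
- every ergodic $\nu$ on $\Sigma_C$ with $h(\nu)>t$ has a lift, and all its lifts are carried by $Z$.

By the Lusin–Souslin theorem, $\iota|_Z$ is a Borel isomorphism onto a Borel set. So these lifts are unique.

**Lemma 3.** *Suppose $h_{\rm top}(\Sigma)>0$. Then $\iota$ restricts to a Borel entropy conjugacy if and only if all top components are faithful. A component of positive entropy containing a point cell is faithful.*

*Proof.* Every ergodic measure on $\Sigma$ lives on one component. By Lemma 1, if the top components are faithful, the union of their sets $Z$ is the domain of a conjugacy. Conversely, intersect the domain of a conjugacy with $X_C$.

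If $C$ contains a point cell $p$, let $Z$ consist of the trajectories in $X_C$ that visit $p$ infinitely often. Since $x_{n+1}$ and $e_n$ determine $x_n$, the map $\iota$ is a bijection from $Z$ onto the paths visiting $p$ infinitely often. These paths carry all ergodic measures of entropy close enough to $h(C)$. ∎

## 3. The entropy formula

**Proposition 4.** *Let $I$ be a cell of an interval component $C$. Let $U\subset I$ be a nonempty open interval with $g_w(U)\subset U$ for all $w\in\bigcup_n\Omega_n(I)$. Then, with $\sup\varnothing=0$,*
$$\rho(U)=\sup\{h(\mu):\mu\text{ ergodic on }X_C,\ \mu(x_0\in U)>0\}.$$

*Proof.* Let $\mu$ be such a measure. Extend $\sigma$ to $X_C\times\{\pm1\}$ by changing the sign when $g_{e_0}$ is decreasing. Choose an ergodic measure over $\mu$ that charges $\{x_0\in U\}\times\{1\}$. Let $m\in U$ be a median of $x_0$ conditioned on this set.

The two subsets where $x_0\ge m$ and where $x_0\le m$ have positive measure. Almost every point of the first visits the second infinitely often. At such a time $n$, the initial path $w$ belongs to $\Omega_n(I)$, and
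$$g_w(m)\ge g_w(x_n)=x_0\ge m.$$
So $w\in R_n(m)$. Lemmas 1 and 2, with the symmetric argument for $L_n(m)$, give $h(\mu)\le\rho(U)$.

Conversely, let $0<s<\rho(U)$. Each of the families $\bigcup_nR_n(x)$ and $\bigcup_nL_n(x)$ is closed under concatenation. So there are $x,y\in U$ and a common $n$ with $|R_n(x)|,|L_n(y)|\ge2N$, where $N=e^{sn}$.

For a compact interval $K\subset U$, let $Y_K$ be the set of trajectories with itinerary in $\Omega_n(I)^{\mathbb N}$ and with $x_{jn}\in K$ for all $j$. It is compact and $\sigma^n$-invariant, and $\iota$ is continuous on it. We find $K$ such that, for every $k$, at least $N^k$ words of $\Omega_n(I)^k$ begin itineraries of $Y_K$.

*Case 1: for some $x',y'\in U$, the set $W=R_n(x')\cap L_n(y')$ has at least $N$ elements.* Let $K$ have endpoints $x',y'$. Either $g_w(K)\subset K$ for all $w\in W$, or $g_w(K)\supset K$ for all $w\in W$. Either way, every sequence in $W^{\mathbb N}$ is an itinerary of $Y_K$.

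*Case 2: there is no such pair.* For every $z\in U$ we then have $|R_n(z)|\ge|R_n(x)\setminus L_n(z)|\ge N$, and likewise $|L_n(z)|\ge N$. Fix $c\in U$. Let $K$ be the convex hull of $c$ and the points $g_w(c)$, $w\in\Omega_n(I)$.

If $z\in K$, $z\le c$ and $w\in R_n(z)$, then $z\le g_w(z)\le g_w(c)$, so $g_w(z)\in K$. For $z>c$, use $L_n(z)$. Thus every point of $K$ is sent into $K$ by at least $N$ loops. By compactness $Y_K\neq\varnothing$. Each of its points has at least $N$ preimages under $\sigma^n$ in $Y_K$, with distinct initial loops. This gives the required count.

The variational principle now gives $\sigma^n$-ergodic measures on $Y_K$ with entropy at least $sn-\varepsilon$, for every $\varepsilon>0$. Averaging their first $n$ shifts gives ergodic measures charging $\{x_0\in U\}$, with entropy at least $s-\varepsilon/n$. ∎

Theorem B follows from Proposition 4 with $U=I$, Lemmas 1 and 3, and the variational principle.

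**Corollary 5.** *An interval component of positive entropy with a section is faithful if and only if it satisfies (S).*

*Proof.* The trajectories on the section map bijectively onto $\Sigma_C$. So $C$ is faithful exactly when the entropies of the other ergodic measures on $X_C$ are bounded away from $h(C)$. These are the measures charging a component $U$ of some $I\setminus\{q_I\}$. Apply Proposition 4 to each $U$. ∎

## 4. The forward random walk

In Sections 4–6, $C$ is an interval component with $h=h(C)>0$ and **no finite invariant family**.

### Orientation

Each cell has two affine identifications with $(0,1)$. Take these as vertices, and lift each edge to the two pairs of coordinates in which $g_e$ is increasing. This gives a two-sheeted cover of $C$. Let $\hat C$ be a connected component of the cover. It is strongly connected and has entropy $h$. Its loops of length $n$ at a vertex over $I$ correspond bijectively to $\Omega_n(I)$.

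On $\hat C$, each $g_e:[0,1]\to[0,1]$ is increasing. Let $f_e=g_e^{-1}$ on its range, extended by $0$ to the left and by $1$ to the right. This is a continuous nondecreasing map fixing $0$ and $1$. Put $f_w=f_{e_{n-1}}\circ\dots\circ f_{e_0}$.

Orbits that stay in $(0,1)$ are trajectories in $X_C$. If $f_w(z)\in(0,1)$ and $z'>z$, then $f_w(z')>f_w(z)$. The standing assumption implies:

**(F)** There are no points $q_v\in(0,1)$ with $f_e(q_{e^-})=q_{e^+}$ for all edges of $\hat C$.

Choose edges $e_0,e_1,\dots$ using the lifted Parry transition probabilities, and put $x_{n+1}=f_{e_n}(x_n)$. This defines a Markov chain $(v_n,x_n)$, with law $\mathbb P_{v,x}$ when started at $(v,x)$. Every path of length $n$ from $v$ has probability comparable to $e^{-hn}$, with uniform constants.

Write $\beta(C)=\max(\beta_0,\beta_1)$ according to the end of $[0,1]$ that is approached. Thus $\beta_0$ concerns sets of loops with $f_w(x_k)\ge x_k$ along a sequence $x_k\to0$.

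Call the end $0$ *attracting* if $\beta_0<h$ and there are $\delta>0$ and $\theta\in(0,1)$ such that, for every $\varepsilon>0$,
$$\mathbb P_{v,x}(x_0,\dots,x_n<\delta,\ x_n\ge\varepsilon)\le A_\varepsilon\theta^n\qquad\text{for all }v,x,n. \tag{1}$$
Every definition and argument at $0$ applies at $1$ by reflection.

### A drift criterion

The next lemma is used in both directions of Theorem A. It combines a Foster-type drift argument with a coordinate in which all steps are bounded. For such coordinates in the study of group actions, see [DKNP].

**Lemma 6.** *The end $0$ is attracting if, for some vertex $o$, the following two conditions hold.*

**(A1)** *For every path $u$, possibly empty, from a vertex $v$ to $o$,*
$$\lim_{N\to\infty}\frac1N\sum_{n<N}\limsup_{x\to0}\mathbb P_{o,x}\big(v_n=v,\ f_u(x_n)\ge x\big)=0.$$

**(A2)** *There are a stopping time $\zeta\ge1$ of the edge process, with $\mathbb P_o(\zeta=\infty)>0$, and paths $d_v$ from each $v$ to $o$, such that*
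$$\sum_n n\,\limsup_{x\to0}\mathbb P_{o,x}\big(\zeta>n,\ f_{d_{v_n}}(x_n)\ge x\big)<\infty.$$

*Proof.* If $g_e(0)>0$ for some $e$, take $\delta=g_e(0)$. The paths counted in (1) and in $\beta_0$ all avoid $e$, and the conclusion follows. So assume that every $f_e$ is a homeomorphism near $0$. In Steps 2 and 3 the time horizon is fixed before $x\to0$, so all orbits remain as near $0$ as needed.

*Step 1: a height function.* Choose paths $c_v$ from $v$ to $o$, with $c_o$ empty. On a small interval $(0,b]$ define
$$\gamma_e=f_{ec_{e^+}}\circ f_{c_{e^-}}^{-1},\qquad \Phi=\min_e\min(\gamma_e,\gamma_e^{-1}).$$
If all $\gamma_e$ fixed a point $z$, the points $g_{c_v}(z)$ would violate (F). So $\Phi(z)<z$ throughout $(0,b]$. Hence there is an increasing homeomorphism $\Theta:(0,b]\to(-\infty,0]$ with $\Theta\circ\Phi=\Theta-1$.

For small $x$, put $\eta(v,x)=\Theta(f_{c_v}(x))$. This height changes by at most $1$ along each edge. Write $S_n=\eta(v_n,x_n)-\eta(v_0,x_0)$.

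*Step 2: large descents are likely.* We claim that for every integer $M\ge1$,
$$\lim_{N\to\infty}\liminf_{x\to0}\mathbb P_{o,x}(\exists n\le N:\ v_n=o,\ S_n\le-M)=1. \tag{2}$$

Each $\gamma=\gamma_e^{\pm1}$ has the form $f_{u'}\circ f_u^{-1}$, where $u,u'$ are paths from one vertex $v$ to $o$. Let $B_n$ be the event that $v_n=v$ and the next edges spell $u'$. Almost surely these events have a constant frequency $r>0$. If $B_n$ occurs and $f_u(x_n)<x$, the chain then reaches $o$ at a position at most $\gamma(x)$.

Suppose this happens for no $n<N$. Then either fewer than $rN/2$ of the events $B_n$, $n<N$, occur, or at least $rN/2$ of the events in (A1) occur. Both alternatives have probability tending to zero as $x\to0$ and then $N\to\infty$. The first does so by the ergodic theorem, and the second by Markov's inequality.

Since $\Phi(x)$ is one of the finitely many values $\gamma(x)$, this proves (2) for $M=1$. The strong Markov property gives it for all $M$.

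*Step 3: negative drift.* Let $\tau$ be the minimum of $N$, $\zeta$, and the first $n$ with $S_n\le-M$. Put $D=\max_v|d_v|$. Since $\zeta>\tau-1$,
$$S_\tau^+\le1+D+\sum_{n<N}n\,\mathbf 1\{\zeta>n,\ S_n>D\}.$$
The inequality $S_n>D$ implies $f_{d_{v_n}}(x_n)\ge x$. So (A2) bounds $\limsup_{x\to0}\mathbb E_{o,x}S_\tau^+$ independently of $M$ and $N$. By (2), for large $N$ and small $x$,
$$\mathbb P_{o,x}(S_\tau\le-M)\ge\tfrac12\mathbb P_o(\zeta=\infty).$$
Thus $\mathbb E_{o,x}S_\tau$ can be made as negative as we wish, uniformly for small $x$.

From $v\ne o$, first take $|c_v|$ steps. If they spell $c_v$, continue with the rule above, and otherwise stop. We obtain $N$ and $\delta>0$ such that, from every $(v,x)$ with $0<x<\delta$, some stopping time $1\le\tau\le N$ has $\mathbb E S_\tau\le-1$.

*Step 4: exponential decay.* For $s=1/(2N^2)$,
$$\mathbb E e^{sS_\tau}\le1-s+s^2N^2=1-s/2.$$
Repeat the stopping rule while the position is below $\delta$, obtaining times $\tau_k$, with $\tau_0=0$. Set $\tau_k=\infty$ if the procedure has ended. Then
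$$\mathbb E[e^{sS_{\tau_k}};\ \tau_k<\infty]\le(1-s/2)^k.$$

If $x_0,\dots,x_n<\delta$ and $S_n\ge-B$, then $S_{\tau_k}\ge-B-N$ for some $k\ge\lfloor n/N\rfloor$. Summing Markov's inequality over these $k$ gives
$$\mathbb P_{v,x}(x_0,\dots,x_n<\delta,\ S_n\ge-B)\le Ae^{sB}\theta^n,\qquad\theta=(1-s/2)^{1/N}.$$

As $\eta\le0$, the condition $x_n\ge\varepsilon$ bounds $S_n$ from below. This proves (1). If $W$ is a set of loops of length $n$ counted in $\beta_0$, apply the estimate with $B=0$ to $W^j$, starting sufficiently near $0$. Letting $j\to\infty$ gives $|W|\le(\theta e^h)^n$. So $\beta_0<h$. ∎

## 5. Sufficiency

**Proposition 7.** *If $C$ satisfies (E), it is faithful.*

*Proof.* Fix $n\ge1$. By the pigeonhole principle, for all sufficiently small $x$, at most $e^{\beta(C)n}$ loops of length $n$ at $o$ satisfy $f_w(x)\ge x$. This gives (A1), and (A2) with $\zeta=\infty$. So both ends are attracting.

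Choose common $\delta<1/2$ and $\theta$ for the two ends. Shrink $\delta$ so that no single step passes between $[0,\delta)$ and $(1-\delta,1]$.

*Step 1: escape from compact sets.* We show that there is $t\in[0,h)$ such that, for every compact $K\subset(0,1)$,
$$\#\{w:|w|=n,\ f_w(x)\in K\}\le A_Ke^{tn}\qquad\text{for all }x,n. \tag{3}$$

Let $K_0=[\delta,1-\delta]$, and let $T_k$ be the $k$-th positive time at which $x_n\in K_0$. By (1) at both ends, $\mathbb P(T_1=n)\le A\theta^n$ uniformly in the initial state. Starting very near an end forces $T_1$ to be large. So there is $\delta'>0$ such that $\mathbb P_{v,x}(T_1<\infty)\le1/2$ for $x\notin[\delta',1-\delta']$.

From every state, some path leads outside $[\delta',1-\delta']$. Otherwise the closed convex hulls of the reachable points in the original cells would form a trap. By compactness, these paths can be chosen of bounded length. The strong Markov property now gives $\mathbb P(T_k<\infty)\le A\theta_1^k$ uniformly, for some $\theta_1<1$.

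Put $M(s)=\sup_{v,x}\mathbb E_{v,x}[s^{T_1};T_1<\infty]$. The tail bound on $T_1$ gives $\limsup_{s\downarrow1}M(s)\le1$. By Cauchy–Schwarz,
$$\mathbb E[s^{T_k};T_k<\infty]\le\big(M(s^2)^kA\theta_1^k\big)^{1/2}.$$
For some $s>1$ this is summable in $k$. Hence $\mathbb P(x_n\in K_0)\le A's^{-n}$.

For general $K$, decompose according to the last visit to $K_0$, if any, and apply (1) to the remaining steps. This gives $\mathbb P(x_n\in K)\le A'_K\theta_2^n$ for any fixed $\theta_2\in(\max(\theta,1/s),1)$. So (3) holds with $t=\max(0,h+\log\theta_2)$.

*Step 2: injectivity.* Let $B$ be the set of $a\in\Sigma_C$ along which some rational point of the initial cell visits some compact subset of $[0,1]\setminus P$ infinitely often. This set is Borel. By (3) and Lemma 2, it is null for every ergodic measure of entropy greater than $t$. Put
$$Z=\{x\in X_C:\ \limsup_n\operatorname{dist}(x_n,P)>0,\ \ \sigma^j\iota(x)\notin B\text{ for all }j\ge0\}.$$
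By Poincaré recurrence, $Z$ carries all lifts of such measures.

Suppose distinct $x,x'\in Z$ have the same itinerary. Lift that itinerary to $\hat C$, where we may assume $x_0<x'_0$. Choose a point $y_0$ between them that is rational in the original coordinate. Its orbit leaves every compact subset of $(0,1)$ for good, so it converges to $0$ or to $1$. Since $x_n\le y_n\le x'_n$, either $x_n\to0$ or $x'_n\to1$. This contradicts the definition of $Z$.

*Step 3: existence of lifts.* We use the graph separating the basins of the two ends, as for Kan's example [Ka, GH]. Let $\nu$ be ergodic with $h(\nu)>t$. Choose an ergodic $\hat\nu$ over $\nu$ on the path space of $\hat C$, and define
$$\xi(a)=\sup\{y:f_{a|n}(y)<\delta\text{ for all large }n\}.$$

Choose $z_k\in(0,\delta)$ so small that reaching $[\delta,1]$ takes at least $k$ steps. Let $W_n$ consist of the paths of length $n$ along which some $z_k$, $k\le n$, first reaches $[\delta,1]$ at time $n$. By (1), $|W_n|\le Ane^{tn}$.

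If $\xi(a)=0$, then $a|n\in W_n$ infinitely often. Lemma 2 therefore gives $\xi>0$ almost surely. By the same argument at $1$, almost surely some $y<1$ never leaves $(1-\delta,1]$, so $\xi<1$.

It follows from the definition that $\xi(a)=g_{a_0}(\xi(\sigma a))$ almost surely. The trajectory $(\xi(\sigma^na))_n$, read in the original coordinates, pushes $\hat\nu$ to a lift of $\nu$. ∎

## 6. Necessity

Consider the following condition.

**(R)** There are $t\in[0,h)$, a forward-invariant Borel set $Z\subset X$, and a finite Borel partition $\alpha$ whose forward names separate the points of $Z$, such that $Z$ carries every ergodic measure on $X_C$ of entropy greater than $t$.

It holds if $C$ is faithful. It also holds if $C$ is a top component and $X$ is Borel entropy conjugate to $\Sigma$: pull back the partition by the first edge.

The next lemma is an entropy form of the invariance principle; compare [Le, Ma, TY].

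**Lemma 8.** *Assume (R). Let $m$ be a $\sigma^n$-invariant probability on $X_C$. Suppose the successive $n$-blocks $w_0,w_1,\dots$ of the itinerary either form the Parry chain, with $n=1$, or are independent and uniform in a set of more than $e^{tn}$ loops at one cell. Then $w_0$ and $x_n$ are conditionally independent given the cell $w_0^+$ containing $x_n$.*

*Proof.* The average of the first $n$ shifts of $m$ lifts an ergodic measure of entropy greater than $t$. Hence $m(Z)=1$, and $\alpha^n=\bigvee_{j<n}\sigma^{-j}\alpha$ is a one-sided generator for $\sigma^n$.

Let $\mathcal B$ be the Borel σ-algebra. A trajectory $x$ is determined by $w_0$ and $\sigma^nx$. Therefore
$$h_m(\sigma^n)=H(\alpha^n\mid\sigma^{-n}\mathcal B)\le H(w_0\mid\sigma^{-n}\mathcal B)\le H(w_0\mid x_n)\le H(w_0\mid w_0^+).$$
The last term is the entropy of the block process, so it is at most $h_m(\sigma^n)$. Equality in the last inequality is the asserted independence. ∎

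**Proposition 9.** *If (R) holds and the Parry measure of $C$ has a lift, then $C$ satisfies (E).*

*Proof.*

*Step 1: no stationary probability in the interior.* Suppose the chain $(v_n,x_n)$ has a stationary probability with $x_0\in(0,1)$ almost surely. It gives a lift of the Parry measure. Let $m_I$ be the law of $x_0$ given its cell $I$.

Given $e_0=e$, the law of $x_0$ is $m_{e^-}$ by construction, and the law of $x_1$ is $m_{e^+}$ by Lemma 8. Thus $(g_e)_*m_{e^+}=m_{e^-}$. The smallest and largest medians of the measures $m_I$ form a finite invariant family, a contradiction.

A trap would support such a stationary probability, so $C$ has no trap. Moreover, every limit of time averages of the chain's distributions is stationary. So is its restriction to $(0,1)$, because $0$ and $1$ are absorbing. Hence
$$\frac1N\sum_{n<N}\mathbb P_{v,x}(x_n\in K)\to0\qquad\text{for every compact }K\subset(0,1). \tag{4}$$

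It remains to verify (A1) and (A2). Fix a vertex $o$.

*Step 2: common fixed points.* Suppose more than $e^{tn}$ loops of length $n$ at $o$ map a compact interval $J\subset(0,1)$ into itself under $f_w$. We claim that they have a common fixed point in $J$.

Choose these loops independently and uniformly, and take a stationary law on $J$. As in Step 1, Lemma 8 shows that each $f_w$ preserves this law. So each fixes the minimum of its support.

*Step 3: few paths bring a given point down while keeping a smaller point up.* Fix $y\in(0,1)$ and a path $u$ that ends at $o$ and contains every edge of $\hat C$. Choose $\varepsilon=\varepsilon(y,u)>0$ with $f_{u'}(\varepsilon)\le y$ for all paths $u'$ of length at most $2|u|$. We claim that, for all $x\in(0,y)$ and all $n$,
$$\#\{w:\ |w|=n,\ wu\text{ is a loop at }o,\ f_w(y)\le\varepsilon,\ f_{wu}(x)\ge x\}\le e^{t(n+|u|)}. \tag{5}$$

Suppose not, and let $W$ be the set of these loops $wu$. They map $[x,y]$ into itself. By Step 2, they have a largest common fixed point $q\in[x,y]$.

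Take one $wu\in W$, and follow the orbit of $f_w(q)$ along $u$. It stays in $(0,1)$. By (F), it visits some vertex at two different positions. Write $u=u_1u_2u_3$, where $u_2$ is the loop between those visits. If $u_2$ moves the point down, put $u'=u_1u_3$. Otherwise put $u'=u_1u_2u_2u_3$. In both cases the loop $w'=wu'$ satisfies
$$f_{w'}(q)>q,\qquad f_{w'}(y)\le y.$$

Let $k=n+|u|$ and $k'=|w'|$. The set $W^{k'}\cup\{(w')^k\}$ consists of more than $e^{tkk'}$ loops of length $kk'$, all mapping $[q,y]$ into itself. By Step 2 they have a common fixed point there. A periodic point of a nondecreasing map is fixed, so this point is fixed by $w'$ and by all of $W$. By maximality it equals $q$, contradicting $f_{w'}(q)>q$. This proves (5).

*Step 4: a martingale.* Take a lift of the Parry measure. Let $m_v$ be the law of $x_0$ given the cell under $v$, written in the coordinate $v$. If $p(e)$ denotes the transition probability, Lemma 8 gives
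$$m_v=\sum_{e^-=v}p(e)(g_e)_*m_{e^+}.$$
So for $\varphi(v,z)=m_v([z,1))$, the process $\varphi(v_n,x_n)$ is a bounded martingale. Also, $\varphi(v,z)$ tends to $1$ as $z\to0$ and to $0$ as $z\to1$. Together with (4), this gives
$$\liminf_N\frac1N\sum_{n<N}\mathbb P_{v,z}(x_n\le\varepsilon)\ge\varphi(v,z)\qquad\text{for every }\varepsilon>0. \tag{6}$$

*Step 5: proof of (A1).* Fix the path $u$ in (A1), a point $y\in(0,1)$ and an integer $L$. For $n\ge L$, write the first $n$ edges as $wu_0$ with $|u_0|=L$. Let $\varepsilon$ be the least of the numbers $\varepsilon(y,u_0u)$ over the possible $u_0$ that contain every edge.

For $x<y$, the event in (A1) implies one of the following:

- $u_0$ omits an edge;
- $f_w(y)>\varepsilon$;
- $w$ is counted in (5) for the path $u_0u$.

The first has probability tending to $0$ as $L\to\infty$, uniformly in $n$. By (6), the probabilities of the second have upper time average at most $1-\varphi(o,y)$. The third has probability $O(e^{(t-h)n})$, uniformly in $x$. Letting $L\to\infty$ and $y\to0$ proves (A1).

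*Step 6: proof of (A2).* Choose $y\in(0,1)$ with $\varphi(o,y)>1/2$, and let $y_n$ be its random orbit. Let $\zeta$ be the first $n$ with $\varphi(v_n,y_n)<1/2$. Optional stopping gives $\mathbb P_o(\zeta=\infty)>0$.

Put $z_v=\max\{z:\varphi(v,z)\ge1/2\}$, and fix a loop $r$ at $o$ containing every edge. By (6), paths from $v$ take $z_v$ arbitrarily near $0$. So there is a path $\ell_v$ from $v$ to $o$ with $f_{\ell_v}(z_v)\le\varepsilon(y,r)$. Set $d_v=\ell_vr$.

Let $x<y$. If the event in (A2) occurs along a path $w$ ending at $v$, then $w\ell_v$ is counted in (5) for the path $r$. The event therefore has probability $O(e^{(t-h)n})$, which proves (A2).

Lemma 6, applied at both ends, gives $\beta(C)<h$. ∎

## 7. Proof of Theorem A

**Part 1.** Condition (E) excludes finite invariant families. So sufficiency follows from Lemma 3, Corollary 5 and Proposition 7.

Conversely, let $C$ be a faithful top interval component. If it has no finite invariant family, Proposition 9 gives (E).

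Suppose it has one, $(Q_I)$. All the sets $Q_I$ have the same size. Choose an itinerary by the Parry measure, and then choose $x_0$ uniformly in the appropriate $Q_I$. This defines a lift, and $\iota$ is injective on a set of full measure only if $|Q_I|=1$. So the family is a section, and Corollary 5 gives (S).

**Part 2.** Only necessity remains. A Borel entropy conjugacy gives $h_{\rm top}(X)=h_{\rm top}(\Sigma)$ and a bijection between the ergodic measures of maximal entropy. On $\Sigma$ there is one such measure for each top component. By Lemma 1, those on $X$ are their ergodic lifts.

Each top interval component satisfies (R). If its Parry measure has a lift, then it is faithful by Propositions 9 and 7, so the lift is unique. For the other top components, the lift is unique by Lemma 3.

Thus each top component contributes at most one ergodic maximal measure to $X$. The two counts agree, so each contributes exactly one. Proposition 9 now gives (E) for every top interval component. ∎

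## 8. Consequences and examples

### 8.1. Recovering the Kelly–McGoff theorem

Let $C$ be an interval component of positive entropy with an avoiding word. A loop $w$ for which $g_w$ fixes an endpoint cannot contain that word. Indeed, $I_a$ meets $P$ for every shift $a$ of $w^\infty$. All concatenations of loops from a set counted in $\beta(C)$ fix an endpoint. Hence $\beta(C)<h(C)$.

Suppose $C$ also has a coding word. An interval $J_I$ of a trap lies in $I_a$ for every $a$ starting at $I$, so every trap is a section. If there is no section, (E) holds. If there is one, an ergodic measure off the section has $I_a$ nondegenerate almost surely, so its itineraries omit the coding word. Proposition 4 then gives (S). Thus Theorem A contains the theorem of [KM1].

Equality of the entropies needs no coding word. If $u\in\Omega_m(I)$ contains an avoiding word, then $g_u(\bar I)=[x,y]\subset I$. So $uw\in R_{m+n}(x)\cap L_{m+n}(y)$ for every $w\in\Omega_n(I)$, and $\rho(I)=h(C)$.

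### 8.2. Smooth branches

Suppose the branches of an interval component $C$ of positive entropy are $C^1$ diffeomorphisms on their closed domains. Call an end $i\in\{0,1\}$ *invariant* if $g_e(i)=i$ for every edge of $\hat C$. For such an end, let $\chi_i$ be the Parry average of $\log f_e'(i)$. Then:

- **If $i$ is not invariant, $\beta_i<h(C)$.** The loops counted in $\beta_i$ omit an edge.
- **If $\chi_i<0$, then $\beta_i<h(C)$.** The loops counted in $\beta_i$ have $f_w'(i)\ge1$. Their Bernoulli measures therefore give $\log f'_e(i)$ a nonnegative average. Invariant measures with nonnegative average form a compact set that excludes the Parry measure. By upper semicontinuity, their entropies are bounded away from $h(C)$.
- **If $\chi_i>0$, then $\beta_i=h(C)$.** Apply the ergodic theorem and Lemma 2 to the loops with $f_w'(i)>1$.

Theorem A now gives an explicit classification.

**Corollary 10.** *Let $P=\{0,1\}$. Let $G$ be the union of the graphs of $k\ge2$ increasing $C^1$ diffeomorphisms of $[0,1]$, with $f_1<\dots<f_k$ on $(0,1)$. Suppose neither $\prod_jf_j'(0)$ nor $\prod_jf_j'(1)$ equals $1$. Then $X$ is Borel entropy conjugate to the full $k$-shift if and only if both products are less than $1$ and there are no $0<x\le y<1$ with $f_1(x)\ge x$ and $f_k(y)\le y$.*

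Here $I_a=[0,1]$ for every $a$ in the interval component, so there are neither coding words nor avoiding words. For example,
$$x\mapsto\{x-\tfrac12x(1-x),\ x+\tfrac12x(1-x)\}$$
is Borel entropy conjugate to the full $2$-shift, since both products equal $3/4$ and $f_1(x)<x$ on $(0,1)$.

### 8.3. Graphs that cross

Now allow pieces of the first kind to intersect. Two distinct edges *cross at $y$* if they have the same initial and terminal cells and $g_e(y)=g_{e'}(y)$. Define $\iota$ by choosing the least available edge in a fixed order.

**Corollary 11.** *Suppose $h_{\rm top}(\Sigma)>0$ and each top component is of one of these kinds:*

- *it has no crossings, and either contains a point cell or satisfies (S);*
- *it is an interval component satisfying (E), with at most countably many crossing points.*

*Then $\iota$ restricts to a Borel entropy conjugacy. The other components may overlap arbitrarily.*

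*Proof.* Lemma 1 and the reduction in Lemma 3 are unchanged, and so is the treatment of components without crossings. Proposition 7 uses disjointness only to identify the itinerary of the trajectory constructed in its Step 3. If that trajectory met a given crossing point with positive probability, it would return there infinitely often. Then (3) and Lemma 2 would give $h(\nu)\le t$. So it almost surely avoids all crossing points and has the required itinerary. ∎

### 8.4. Every positive number is an entropy

In the class of [KM1], the entropies are exactly the positive rational multiples of logarithms of Perron numbers, and a measure of maximal entropy always exists. Both statements fail for the full class.

**Corollary 12.** *For every $r>0$ there is a properly parametrized Markov multi-map with entropy $r$ and no measure of maximal entropy.*

*Proof.* Take the branches $x^{c_j}$, with $0<c_1<1<c_2<\dots<c_k$. A word lies in $R_n(x)$ or $L_n(x)$ according as the sum of its values $\log c_j$ is nonnegative or nonpositive. Count words by their letter frequencies. Theorem B and concavity of entropy give
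$$h_{\rm top}(X)=\max\Big\{-\sum_jp_j\log p_j:\ \sum_jp_j\log c_j=0\Big\}=\min_{s\in\mathbb R}\log\sum_jc_j^s,$$
where $(p_j)$ ranges over probability vectors.

This value is continuous in $(c_j)$. It equals $\log k$ when $\prod_jc_j=1$, and tends to $0$ as $c_1\to1$ with the other exponents fixed. So all values in $(0,\log k]$ occur.

Under an ergodic maximal measure, $x_n\in(0,1)$ almost surely. The sums
$$\sum_{j<n}\log c_{e_j}=\log\log(1/x_n)-\log\log(1/x_0)$$
would then be tight. Their increments would have mean zero, so maximality would force the itinerary to be Bernoulli with the maximizing vector $(p_j)$. The central limit theorem contradicts tightness. ∎

### 8.5. The hypothesis in Theorem A(2) is needed

Take five consecutive interval cells $I_1,\dots,I_5$. For $i,j\in\{1,3\}$, map $I_i$ onto $I_j$ by rescaled copies of one increasing homeomorphism having exactly two interior fixed points. Use the identity on $I_2$ and $I_4$, and rescaled copies of $x^2$ and $x^3$ on $I_5$. Add the endpoints of these graphs.

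Then $\Sigma$ has four top components, each conjugate to the full $2$-shift: two made of point cells, $\{I_1,I_3\}$, and $\{I_5\}$. The ergodic measures of positive entropy on $X$ also live on four disjoint full $2$-shifts. Two are in $P$, and two are on the sections of $\{I_1,I_3\}$. Hence $X$ and $\Sigma$ are Borel entropy conjugate. But the Parry measure of $\{I_5\}$ has no lift, so that component satisfies neither (E) nor (S).

## References

- [AK] L. Alvin, J. P. Kelly, *Topological entropy of Markov set-valued functions*, Ergodic Theory Dynam. Systems 41 (2021).
- [AM] Ll. Alsedà, M. Misiurewicz, *Random interval homeomorphisms*, Publ. Mat. 58 (2014).
- [Bu] J. Buzzi, *Intrinsic ergodicity of smooth interval maps*, Israel J. Math. 100 (1997).
- [DKNP] B. Deroin, V. Kleptsyn, A. Navas, K. Parwani, *Symmetric random walks on Homeo⁺(ℝ)*, Ann. Probab. 41 (2013).
- [GH] M. Gharaei, A. J. Homburg, *Random interval diffeomorphisms*, arXiv:1611.07248.
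- [Ka] I. Kan, *Open sets of diffeomorphisms having two attractors, each with an everywhere dense basin*, Bull. Amer. Math. Soc. 31 (1994).
- [KM1] J. P. Kelly, K. McGoff, *Entropy conjugacy for Markov multi-maps of the interval*, arXiv:1910.00568.
- [KM2] J. P. Kelly, K. McGoff, *Topological dynamics of Markov multi-maps of the interval*, arXiv:2109.07585.
- [KV] V. Kleptsyn, D. Volk, *Physical measures for nonlinear random walks on interval*, arXiv:1110.2117.
- [Le] F. Ledrappier, *Positivity of the exponent for stationary sequences of matrices*, Lecture Notes in Math. 1186 (1986).
- [LM] D. Lind, B. Marcus, *An Introduction to Symbolic Dynamics and Coding*, Cambridge University Press, 1995.
- [Ma] D. Malicet, *Random walks on Homeo(S¹)*, arXiv:1412.8618.
- [NRV] B. Núñez-Madariaga, S. A. Ramírez, C. H. Vásquez, *Measures maximizing the entropy for Kan endomorphisms*, arXiv:2009.11956.
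- [TY] A. Tahzibi, J. Yang, *Invariance principle and rigidity of high entropy measures*, arXiv:1606.09429.
- [W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
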